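\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\U}{\mathbf{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Sharp factors for averaging p-values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Vovk and Wang determined how much a generalized mean of $K$ arbitrarily
  dependent p-values must be inflated to become a p-value; for the harmonic
  mean the factor is asymptotically $\ln K$. That these factors are best
  possible has so far been deduced from results on risk aggregation, above all
  from the theorem of B.~Wang and R.~Wang on mixing monotone densities, whose
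  published proofs are long. We prove that theorem in under a page, by
  averaging a separating functional along one line segment. This gives a short,
  self-contained proof of Vovk and Wang's main results, including the exact
  factors for finite $K$ and the weighted versions.
\end{abstract}

\section{Introduction}

A statistician has $K\ge2$ p-values for one null hypothesis and knows nothing
about their joint distribution. By what factor must their average be multiplied
to give a p-value?

For the arithmetic mean the answer is $2$, as shown by R\"uschendorf \cite{R82}
and again by Meng \cite{M94}. Mattner found the factor $e$ for the geometric
mean (see \cite{VW}). Vovk and Wang \cite{VW} treat all the means
$((p_1^r+\dots+p_K^r)/K)^{1/r}$, $r\in[-\infty,\infty]$. Their answer has two
halves: a factor is sufficient, and it cannot be lowered. They derive both from
the literature on robust risk aggregation
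\cite{EP06,WW11,WPY13,BJW14,EWW15,WW16,JHW16,BMWW16}.

The first half is now known to be easy. It follows from Markov's inequality
after a suitable transformation of the p-values; see Vovk, Wang, and Wang
\cite{VWW22}, who also give exact factors for all $r$, and Gasparin, Wang, and
Ramdas \cite{GWR}. The convolution bounds of Blanchet et al.\ \cite{BLLW}
provide another route.

The second half requires a worst-case joint distribution. For finite $K$ the
works above obtain it from a theorem of B.~Wang and R.~Wang \cite{WW11,WW16}:
distributions with decreasing densities can be coupled to have a constant sum,
provided their means allow it. The proof in \cite{WW11}, for identical
distributions, uses discretization and induction. The general proof in
\cite{WW16} uses an induction over step densities, and Zimin's later proof
\cite{Z20} also decomposes step densities. Discrete analogues, proved for use in
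additive combinatorics, are due to Pebody \cite{P18}, Norin \cite{N16}, and
Lov\'asz and Sauermann \cite{LS18}. R.~Wang \cite[Open Problem~2]{W15} asked for
a proof free of combinatorics and induction. He recorded the dual criterion that
follows from Strassen's work \cite{S65}, but left open how to use it.

In this paper we verify that criterion directly (Lemma~\ref{lem:mix}). To our
knowledge this argument is new, and it is the main simplification. It uses
neither discretization nor induction. We then derive all the results of
\cite{VW} on valid and optimal factors, the asymptotic ones by elementary
estimates of a single formula. The only tools beyond calculus and basic
probability are the Hahn--Banach theorem and the weak compactness of the set of
probability measures on a simplex. The factors themselves are not new, and we do
not consider the separate study of power and of compound rules in \cite{VW}.

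Section~\ref{sec:def} contains the definitions, Section~\ref{sec:sym} the main
theorem, and Section~\ref{sec:weighted} its weighted version.
Section~\ref{sec:further} mentions two open directions. Complete proofs are in
Appendix~\ref{app}.

\subsection*{Some terminology}

``Increasing'' and ``decreasing'' are meant in the wide sense. A decreasing
density on $[0,1]$ may be unbounded near $0$ and may vanish near $1$. We write
$z^+:=\max(z,0)$ and $\Delta_n:=\{x\in[0,1]^n: x_1+\dots+x_n=1\}$. The average
of a function $f$ between $c$ and $d$ is
\[
  \bar f(c,d):=\int_0^1 f(c+v(d-c))\dd v .
\]
Thus $\bar f(c,d)=\bar f(d,c)$ and $\bar f(c,c)=f(c)$, and $\bar f$ is continuous
when $f$ is continuous and real-valued.

\section{Merging functions and means}\label{sec:def}

A \emph{coupling} is a random vector $\U=(U_1,\dots,U_K)$ whose components are
uniform on $[0,1]$. Following \cite{VW}, we call an increasing Borel function
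$F:[0,1]^K\to[0,\infty)$ a \emph{merging function} if
\begin{equation}\label{eq:def}
  \sup_{\U}\Prob(F(\U)\le\epsilon)\le\epsilon
  \qquad\text{for all }\epsilon\in(0,1),
\end{equation}
the supremum being over couplings. It is \emph{precise} if equality holds for
all $\epsilon$. A family $(F_K)$ of merging functions is \emph{asymptotically
precise} if, for each $a<1$, $aF_K$ is not a merging function once $K$ is large.
Conservative p-values need no separate treatment, since each dominates a uniform
variable on an extended probability space.

Let $\phi:[0,1]\to[-\infty,\infty]$ be continuous and strictly monotonic, with
inverse $\psi$. For $\w\in\Delta_K$ put
\[
  M_{\phi,\w}(p):=\psi\bigl(w_1\phi(p_1)+\dots+w_K\phi(p_K)\bigr).
\]
The mean $M_{r,\w}$ of order $r\in\R$ corresponds to
\[
  \phi_r(u):=(1-u^r)/r\quad(r\ne0),\qquad \phi_0(u):=-\ln u .
\]
These formulas make sense for all positive arguments. Each $\phi_r$ is strictly
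decreasing with $\phi_r(1)=0$, and is strictly convex if $r<1$. Each $M_{r,\w}$
is homogeneous of degree one. For equal weights we write $M_{\phi,K}$ and
$M_{r,K}$; the means $M_{\infty,K}$ and $M_{-\infty,K}$ are the maximum and the
minimum.

We also need the mean of order $r$ of an interval,
\[
  m_r(c,d):=\phi_r^{-1}\bigl(\bar\phi_r(c,d)\bigr).
\]
It is increasing in both endpoints, and
$m_r(\epsilon c,\epsilon d)=\epsilon m_r(c,d)$. For $r>-1$ we have
$m_r(0,1)=(r+1)^{-1/r}$, and for $r\le-1$ we have $m_r(0,1)=0$. The expression
$(r+1)^{1/r}$ stands for $e$ at $r=0$ and for $1$ at $r=\infty$.

\section{Merging by symmetric averaging}\label{sec:sym}

\subsection{Truncation, scaling, and mixing}

All our upper bounds on probabilities come from a truncated Markov inequality.
This is the idea behind the dual bound of \cite{EP06} and the calibrators of
\cite{VWW22}.

\begin{lemma}\label{lem:markov}
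  For any real random variables $Z_1,\dots,Z_K$,
  \[
    \Prob(Z_1+\dots+Z_K\ge1)\le\sum_{k=1}^K\E\min(Z_k^+,1).
  \]
\end{lemma}

A standard scaling argument reduces precision to finding one coupling.

\begin{lemma}\label{lem:scale}
  A merging function $F$ that is homogeneous of degree one is precise if
  $F(\U)\le1$ almost surely for some coupling $\U$.
\end{lemma}

The couplings come from the next lemma.

\begin{lemma}\label{lem:mix}
  Let $\mu_1,\dots,\mu_n$, $n\ge2$, be probability measures with decreasing
  densities on $[0,1]$ whose means add up to $1$. Then they are the marginals of
  a probability measure on $\Delta_n$.
\end{lemma}

\begin{remark}
  Lemma~\ref{lem:mix} is the whole nontrivial direction of
  \cite[Theorem~3.2]{WW16}. There the $\mu_k$ have decreasing densities on
  intervals $[l_k,r_k]$, and the sum of their means exceeds $\sum_k l_k$ by some
  $s\ge\max_k(r_k-l_k)$. Subtracting $l_k$ and dividing by $s$ gives the form
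  above.
\end{remark}

\begin{remark}\label{rem:convex}
  Let $V$ be uniform on $[c,d]$, and let $g$ be convex, strictly decreasing, and
  differentiable on $(c,d)$, with $g(c)\le1$ and $g(d)=0$. Then $g(V)$ has a
  decreasing density on $[0,1]$. Indeed, its density at $g(u)$ is
  $1/((d-c)|g'(u)|)$, which increases with $u$.
\end{remark}

\subsection{Main results}

We begin with two bounds for general $\phi$. Part (a) with $c=0$ is
\cite[Theorems 2 and~2w]{VW}, and part (b) contains \cite[Theorem~7]{VW}.
(Results of \cite{VW} are numbered as in the arXiv text.)

\begin{proposition}\label{prop:general}
  Let $\U$ be a coupling.
  \begin{itemize}
  \item[(a)] If $\w\in\Delta_K$, $0\le c\le d\le1$, and $\bar\phi(c,d)$ is
    finite, then
    \[
      \Prob\bigl(M_{\phi,\w}(\U)\le\psi(\bar\phi(c,d))\bigr)\le(K-1)c+d .
    \]
  \item[(b)] If $\phi$ is decreasing, $\phi(0)=\infty$, $\epsilon\in(0,1)$, and
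    $t>0$, then
    \[
      \Prob(M_{\phi,K}(\U)\le\epsilon)
      \le\frac1t\int_{\phi(\epsilon)-t}^{\phi(\epsilon)+(K-1)t}\psi(u)\dd u,
    \]
    where $\psi(u):=1$ for $u<\phi(1)$.
  \end{itemize}
\end{proposition}

The main theorem gives the best factor for every $r$ and $K$. For $r<1$ the
formula is a symmetric case of the convolution bound \cite{BLLW}.

\begin{theorem}\label{thm:main}
  For $K\ge2$ put $a_{\infty,K}:=1$, $a_{-\infty,K}:=K$, and
  \[
    a_{r,K}:=
    \begin{cases}
      \min(r+1,K)^{1/r} & \text{if }1\le r<\infty,\\[1mm]
      \displaystyle\min_{0\le t\le1/K}\frac{1}{m_r(t,1-(K-1)t)}
        & \text{if }-\infty<r<1.
    \end{cases}
  \]
  Then $a_{r,K}M_{r,K}$ is a precise merging function for every
  $r\in[-\infty,\infty]$.
\end{theorem}

It follows at once that, for all $a>0$ and $\epsilon\in(0,1)$,
\begin{equation}\label{eq:all}
  \sup_{\U}\Prob(aM_{r,K}(\U)\le\epsilon)=\min(\epsilon a_{r,K}/a,\,1).
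\end{equation}
So $aM_{r,K}$ is a merging function if and only if $a\ge a_{r,K}$, and is precise
if and only if $a=a_{r,K}$. Either property can be checked at a single
$\epsilon$. Moreover, a family $b_KM_{r,K}$ with $b_K\ge a_{r,K}$ is
asymptotically precise if $a_{r,K}/b_K\to1$. It remains to evaluate $a_{r,K}$.

\begin{proposition}\label{prop:values}
  The factors $a_{r,K}$ have the following properties, limits being taken as
  $K\to\infty$.
  \begin{itemize}
  \item[(a)] For $r\in(-1,\infty]$, $a_{r,K}\le(r+1)^{1/r}$ and
    $a_{r,K}\to(r+1)^{1/r}$. For finite $r$, the inequality is an equality if
    and only if $\frac1{K-1}\le r\le K-1$.
  \item[(b)] For $K\ge3$, the equation $\ln(1/c-(K-1))=K-K^2c$ has a unique root
    $c\in(0,1/K)$, and
    \[
      a_{0,K}=c^{-1}\exp\bigl(-(K-1)(1-Kc)\bigr).
    \]
    For $K=2$ the last formula holds with $c=1/2$.
  \item[(c)] For $K\ge3$, the equation $y^2=K((y+1)\ln(y+1)-y)$ has a unique
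    root $y>0$, and
    \[
      a_{-1,K}=\frac{(y+K)^2}{(y+1)K}.
    \]
    Moreover, $\ln(K+1)\le a_{-1,K}\le\frac52\ln K<e\ln K$ and
    $a_{-1,K}/\ln K\to1$.
  \item[(d)] For $r\in(-\infty,-1)$ and $b_K:=\frac r{r+1}K^{1+1/r}$, we have
    $a_{r,K}\le b_K$ and $a_{r,K}/b_K\to1$.
  \end{itemize}
\end{proposition}

For $K=2$ the equation in (b) has no root in the open interval, so the statement
of \cite[Proposition~6]{VW} has to be read with $c=1/2$. This agrees with the
numerical value reported there. Table~\ref{tab} shows where each result of
\cite{VW} is recovered.

\begin{table}[htbp]
\caption{The main results of \cite{VW} and their places in this paper}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
  \hline
  subject & in \cite{VW} & here\\
  \hline
  general $\phi$ & Theorems 2, 2w, 7 & Proposition~\ref{prop:general}\\
  $r=\pm\infty$, $r\ge1$ & Table 1, Proposition 5 & Theorem~\ref{thm:main}\\
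  $r>-1$ & Propositions 3, 4 & Proposition~\ref{prop:values}(a)\\
  geometric mean & Proposition 6 & Proposition~\ref{prop:values}(a,b)\\
  harmonic mean & Proposition 9 & Proposition~\ref{prop:values}(c)\\
  $r<-1$ & Proposition 8 & Proposition~\ref{prop:values}(d)\\
  one level suffices & Proposition 10 & equation \eqref{eq:all}\\
  weights & Propositions 4w, 5w & Proposition~\ref{prop:weighted}\\
  \hline
\end{tabular}
\end{table}

\section{Merging by weighted averaging}\label{sec:weighted}

Lemma~\ref{lem:mix} does not require identical marginals, so weights cause no
extra difficulty.

\begin{proposition}\label{prop:weighted}
  Let $\w\in\Delta_K$ and $w:=\max_k w_k$.
  \begin{itemize}
  \item[(a)] For $r\in[1,\infty)$, $\min(r+1,1/w)^{1/r}M_{r,\w}$ is a precise
    merging function.
  \item[(b)] For $r\in(-1,\infty)$, $(r+1)^{1/r}M_{r,\w}$ is a merging function.
    It is precise if and only if $w\le\min(r,1)/(r+1)$.
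  \end{itemize}
\end{proposition}

The condition in (b) is equivalent to the one in \cite{VW}, namely $w\le1/2$ and
$\frac w{1-w}\le r\le\frac{1-w}w$.

\section{Directions for further work}\label{sec:further}

Our proof of Lemma~\ref{lem:mix} shows that a coupling exists but does not
exhibit one. A simple way of sampling from the worst case for the harmonic mean
would be useful.

The question in \cite{W15} also concerns concave densities and densities bounded
away from zero. We have answered it only for monotone densities, and we do not
know whether a similar dual argument covers the other classes.

\appendix
\numberwithin{equation}{section}

\section{Proofs}\label{app}

\subsection*{Proofs of Lemmas \ref{lem:markov} and \ref{lem:scale}}

If $\sum_kZ_k\ge1$, then $\sum_k\min(Z_k^+,1)\ge1$. Taking expectations proves
Lemma~\ref{lem:markov}.

For Lemma~\ref{lem:scale}, toss a coin independently of $\U$. With probability
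$\epsilon$ output $\epsilon\U$, and otherwise output
$(\epsilon+(1-\epsilon)U_k)_{k\le K}$. The result is a coupling, and in the first
case $F\le\epsilon$. \qed

\subsection*{Proof of Lemma \ref{lem:mix}}

\textsc{Separation.}
The tuples of marginals of probability measures on $\Delta_n$ form a convex,
weakly compact set. Suppose that $(\mu_1,\dots,\mu_n)$ lies outside it. By the
Hahn--Banach theorem there are continuous $f_1,\dots,f_n:[0,1]\to\R$ such that
\begin{equation}\label{eq:sep}
  \sum_k\int f_k\dd\mu_k<\sum_kf_k(x_k)\qquad\text{for all }x\in\Delta_n .
\end{equation}
Replacing every $f_k(u)$ by $f_k(u)+2\lambda u$ adds $2\lambda$ to both sides,
because the means add up to $1$. It also adds $\lambda u$ to $\bar f_k(0,u)$.

\smallskip\noindent\textsc{Choice of $\lambda$.}
Let $T_\lambda$ be the nonempty set of $t\in[0,1]^n$ such that, for each $k$,
the coordinate $t_k$ minimizes $\bar f_k(0,u)+\lambda u$ over $u\in[0,1]$.
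Consider the set of $\lambda$ for which some $t\in T_\lambda$ has
$\sum_kt_k\le1$, and the set of $\lambda$ for which some $t\in T_\lambda$ has
$\sum_kt_k\ge1$. These two sets cover $\R$, and they are closed because the cube
is compact. Both are nonempty, since the minimizers tend to $0$ as
$\lambda\to\infty$ and to $1$ as $\lambda\to-\infty$. Hence they have a common
point. After the replacement above we may assume that this point is $0$.

Thus $T_0$ contains $t^-$ and $t^+$ with $\sum_kt_k^-\le1\le\sum_kt_k^+$. Turn
$t^-$ into $t^+$ one coordinate at a time, and stop after the first step that
leaves a sum of at least $1$. Since $T_0$ is a product set, we arrive at a point
$t\in T_0$. If $j$ is the coordinate changed last, then
\begin{equation}\label{eq:cross}
  \sum_{k\ne j}t_k\le1\le\sum_kt_k .
\end{equation}

\smallskip\noindent\textsc{Two inequalities.}
Put $\beta_k:=\bar f_k(0,t_k)$. By minimality, $\int_0^u(f_k-\beta_k)\ge0$ for all
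$u\in[0,1]$, with equality at $u=t_k$. This implies
\begin{equation}\label{eq:two}
  \bar f_k(u,t_k)\le\beta_k\le\int f_k\dd\mu_k
  \qquad\text{for all }u\in[0,t_k].
\end{equation}
The left inequality follows by subtraction if $u<t_k$, by continuity if
$u=t_k>0$, and by definition if $t_k=0$. For the right one, let $\rho_k$ be the
density of $\mu_k$. Each set $\{\rho_k>y\}$ is an interval starting at $0$, so
\[
  \int(f_k-\beta_k)\dd\mu_k
  =\int_0^\infty\int_{\{\rho_k>y\}}(f_k(u)-\beta_k)\dd u\dd y\ge0 .
\]

\smallskip\noindent\textsc{The segment.}
By \eqref{eq:cross}, we can reach a point $x\in\Delta_n$ from $t$ by lowering
only the $j$th coordinate. Since $t_j\le1\le\sum_kt_k$, we can also reach a point
$x'\in\Delta_n$ from $t$ by lowering only the other coordinates. Then
$\max(x_k,x'_k)=t_k$ for every $k$. Averaging \eqref{eq:sep} over the segment from
$x$ to $x'$ and using \eqref{eq:two}, we obtain
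\[
  \sum_k\int f_k\dd\mu_k<\sum_k\bar f_k(x_k,x'_k)\le\sum_k\int f_k\dd\mu_k ,
\]
a contradiction. \qed

\begin{remark}
  The separation step is Strassen's argument \cite{S65}. The right inequality in
  \eqref{eq:two} is Khintchine's representation of a decreasing density as a
  mixture of uniform ones. Pebody \cite{P18} uses this representation too, and in
  his Lemma~5 he switches coordinates one at a time in order to decompose
  distributions. What replaces the inductions of the earlier proofs is the left
  inequality in \eqref{eq:two}, combined with the choice \eqref{eq:cross}.
\end{remark}

\subsection*{Proof of Proposition \ref{prop:general}}

(a) The claim is trivial if $d=1$. If $c=d$, the event implies $\min_kU_k\le c$
and so has probability at most $Kc$. Now let $c<d<1$. Replacing $\phi$ by
$-\phi$ if necessary, assume that $\phi$ is decreasing, and put
\[
  g(u):=\frac{\phi(u)-\phi(d)}{\bar\phi(c,d)-\phi(d)} .
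\]
The event is $\sum_kw_kg(U_k)\ge1$. We have $g\ge0$ on $[0,d]$, $g\le0$ on
$[d,1]$, and $\int_c^dg=d-c$. Therefore
$\E\min(w_kg(U_k)^+,1)\le c+w_k(d-c)$. Sum over $k$ and apply
Lemma~\ref{lem:markov}.

(b) The event is $\sum_kZ_k\ge1$, where
$Z_k:=(\phi(U_k)-\phi(\epsilon)+t)/(Kt)$. Apply Lemma~\ref{lem:markov}, noting that
\[
  \E\min(Z_k^+,1)=\int_0^1\Prob(Z_k>z)\dd z
  =\frac1{Kt}\int_{\phi(\epsilon)-t}^{\phi(\epsilon)+(K-1)t}\psi(u)\dd u .
  \tag*{\qed}
\]

\subsection*{Proof of Theorem \ref{thm:main} and Proposition
  \ref{prop:weighted}(a)}

In each case we check that the function merges, and then find a coupling as in
Lemma~\ref{lem:scale}.

\smallskip\noindent\textsc{The cases $r=\pm\infty$.}
The maximum is at least $p_1$ and at most $1$. The function $K\min_kp_k$ merges
by the union bound. It is at most $1$ under the coupling $U_k:=(U+k/K)\bmod1$,
where $U$ is uniform.

\smallskip\noindent\textsc{The case $1\le r<\infty$.}
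We allow weights, and discard those equal to zero. Put $b:=\min(r+1,1/w)$ and
$F:=b^{1/r}M_{r,\w}$. If $b=r+1$, then $F$ merges by
Proposition~\ref{prop:general}(a) with $(c,d)=(0,\epsilon)$. If $b=1/w$, then $F$
merges because $F(p)\ge p_j$, where $w_j=w$.

For uniform $U$, the variables $bw_kU^r$ have decreasing densities on $[0,1]$.
Their means add up to $b/(r+1)=1-\delta$ for some $\delta\in[0,1)$. If
$\delta>0$, append two uniform distributions on $[0,\delta]$.
Lemma~\ref{lem:mix} now gives a coupling with $F(\U)^r=\sum_kbw_kU_k^r\le1$.

\smallskip\noindent\textsc{The case $-\infty<r<1$.}
Write $\phi:=\phi_r$. For $t\in[0,1/K]$ put $d(t):=1-(K-1)t$ and
\begin{align*}
  A(t)&:=\bar\phi(t,d(t))=\int_0^1\phi\bigl(v+t(1-Kv)\bigr)\dd v,\\
  H(t)&:=\frac{\phi(t)+(K-1)\phi(d(t))}{K}.
\end{align*}
Both functions are continuous with values in $[0,\infty]$, and finite for $t>0$.
(For $A$ at $0$, apply monotone convergence to
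$(1-Kt)A(t)=\int_t^{d(t)}\phi$.) Differentiating this last identity gives
\begin{equation}\label{eq:deriv}
  (1-Kt)A'(t)=K\bigl(A(t)-H(t)\bigr),\qquad 0<t<1/K .
\end{equation}
Since $\phi$ is strictly convex, so is $A$. Let $c$ be its unique minimizer and
let $d:=d(c)$, so that $1/a_{r,K}=m_r(c,d)=\phi^{-1}(A(c))$.
Proposition~\ref{prop:general}(a), applied to $(\epsilon c,\epsilon d)$, shows
that $a_{r,K}M_{r,K}$ merges.

It remains to find a coupling with $\frac1K\sum_k\phi(U_k)\ge A(c)$. We use the
two-part construction of \cite{WW11,WPY13}.

With probability $Kc$, draw $T$ uniformly from $(0,c)$ and, independently, an
index uniformly from $\{1,\dots,K\}$. Set the coordinate with that index to $T$
and all other coordinates to $d(T)$. This gives each coordinate density $1$ on
$(0,c)\cup(d,1)$. Since $A'\le0$ on $(0,c)$, \eqref{eq:deriv} yields
\[
  \frac1K\sum_k\phi(U_k)=H(T)\ge A(T)\ge A(c).
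\]

With the remaining probability $1-Kc=d-c$, if it is positive, we need
coordinates that are uniform on $[c,d]$. Since $A'\ge0$ on $(c,1/K)$,
\eqref{eq:deriv} and continuity give $H(c)\le A(c)$. In particular
$\phi(c)<\infty$. The function
\[
  g(u):=\frac{\phi(u)-\phi(d)}{K(A(c)-\phi(d))}
\]
is convex and strictly decreasing, with
\[
  g(d)=0,\qquad \bar g(c,d)=\frac1K,\qquad
  g(c)=\frac{H(c)-\phi(d)}{A(c)-\phi(d)}\le1 .
\]
By Remark~\ref{rem:convex} and Lemma~\ref{lem:mix}, there are $V_1,\dots,V_K$,
each uniform on $[c,d]$, with $\sum_kg(V_k)=1$. This says that
$\frac1K\sum_k\phi(V_k)=A(c)$. Use them as the coordinates. \qed

\subsection*{Proof of Proposition \ref{prop:values}}

We keep the notation of the last proof.

(a) For $r\ge1$ the inequality and the limit are immediate. For $-1<r<1$ they
follow from
\[
  m_r(0,1)\le1/a_{r,K}\le m_r(1/K,1)\to m_r(0,1).
\]
By \eqref{eq:all}, equality holds exactly when $(r+1)^{1/r}M_{r,K}$ is precise.
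The criterion is therefore the case $w=1/K$ of
Proposition~\ref{prop:weighted}(b), which is proved independently below.

For (b)--(d) we have $r\le0$, so $\phi(0)=\infty$ and hence $c>0$. Also
$A'(1/K)=(1-K/2)\phi'(1/K)$. If $K=2$ this vanishes, so $c=1/2$ and $a_{r,2}=2$.
If $K\ge3$ it is positive, so $c<1/K$. By \eqref{eq:deriv} and strict convexity,
$c$ is then the only root of $H=A$ in $(0,1/K)$, and $1/a_{r,K}=\phi^{-1}(H(c))$.

(b) Let $r=0$ and $L:=\ln(d(t)/t)=\ln(1/t-(K-1))$. Then
\[
  H(t)=-\ln d(t)+\frac LK,\qquad A(t)=1-\ln d(t)-\frac{tL}{1-Kt}.
\]
So $H(t)=A(t)$ if and only if $L=K(1-Kt)$. At $t=c$ this gives
\[
  \ln a_{0,K}=H(c)=-\ln c-\frac{K-1}KL=-\ln c-(K-1)(1-Kc).
\]

For (c) and (d), substitute $t=1/(K+y)$, $y>0$. Then $d(t)=(1+y)t$, and
homogeneity gives
\begin{equation}\label{eq:y}
  a_{r,K}=\inf_{y>0}Q(y),\qquad Q(y):=\frac{K+y}{m_r(1,1+y)} .
\end{equation}

(c) For $r=-1$,
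\[
  1+A(t)=Q(y)=\Bigl(1+\frac Ky\Bigr)\ln(1+y),\qquad
  1+H(t)=\frac{(y+K)^2}{(y+1)K}.
\]
Equating the two gives the stated equation and the value of $a_{-1,K}$.

For $y\ge K$ we have $Q(y)\ge\ln(1+y)\ge\ln(1+K)$. For $y\le K$, concavity gives
$Q(y)\ge K\ln(1+y)/y\ge\ln(1+K)$. In the other direction,
\[
  Q(K-1)=\Bigl(2+\frac1{K-1}\Bigr)\ln K\le\frac52\ln K,\qquad
  \frac{Q(K\ln K)}{\ln K}\to1 .
\]

(d) With $s:=-r>1$,
\[
  Q(y)=\frac{K+y}{((s-1)y)^{1/s}}\,\bigl(1-(1+y)^{1-s}\bigr)^{1/s}.
\]
The first factor has minimum $b_K$, attained at $y=K/(s-1)$, and the second is
less than $1$. So $a_{r,K}\le b_K$.

Now fix $Y>0$. For $y\le Y$, \eqref{eq:y} gives $Q(y)\ge K/(1+Y)$, which exceeds
$b_K$ when $K$ is large. For $y\ge Y$ we have
$Q(y)\ge b_K(1-(1+Y)^{1-s})^{1/s}$. Let $K\to\infty$ and then $Y\to\infty$. \qed

\subsection*{Proof of Proposition \ref{prop:weighted}(b)}

The function $F:=(r+1)^{1/r}M_{r,\w}$ merges by
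Proposition~\ref{prop:general}(a) with $(c,d)=(0,\epsilon)$. For $r\ge1$, part (a)
of the present proposition shows that $F$ is precise if and only if
$r+1\le1/w$.

Let $-1<r<1$, discard zero weights, and put $g:=(r+1)\phi_r$. Then
$\int_0^1g=1$, $g\le0$ on $[1,\infty)$, and
\[
  F(p)\le\epsilon\iff\sum_kw_kg(p_k/\epsilon)\ge1 .
\]
The condition $w\le r/(r+1)$ says that $wg(0)\le1$. If it holds,
Remark~\ref{rem:convex} and Lemma~\ref{lem:mix} give a coupling with
$\sum_kw_kg(U_k)=1$, and $F$ is precise by Lemma~\ref{lem:scale}. If it fails,
then $wg>1$ near $0$, and Lemma~\ref{lem:markov} gives
\[
  \sup_{\U}\Prob(F(\U)\le\epsilon)
  \le\epsilon\sum_k\int_0^1\min(w_kg(u),1)\dd u<\epsilon .
  \tag*{\qed}
\]

\end{document}
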